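\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[inline]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Codes for Localized Deletions with Near-Optimal Redundancy at Every Window Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary codes that correct up to $w$ deletions inside one window of $w$ bits whose position is unknown. For fixed $w$, redundancy $\log n+O_w(1)$ was recently shown to suffice at block length $n$. We determine how the additive term grows with $w$. For every message length $k$ and every $w$, we construct an explicit systematic zero-error code with redundancy $\log k+2w+O(\log w)$, which is encoded and decoded in time $k\,w^{O(1)}$. The redundancy drops to $\log k+w+O(\log w)$ if the deletions are consecutive, and to $\log k+w+O(\log(w/\epsilon))$ if a random message may be lost with probability $\epsilon$. For $w=o(k)$, these two bounds are optimal up to their last terms. We also prove that zero-error correction of localized deletions is strictly more expensive: when $\log n\ll w\ll n$, its optimal redundancy lies between $(4/3-o(1))w$ and $(\log_2 3+o(1))w$.
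\end{abstract}

\section{Introduction}
Synchronization errors often come in clusters. A receiver that briefly loses its clock drops several nearby bits, and a revision of a document usually touches one passage. A code for such errors has to recover both the place where the damage occurred and the bits that were lost there. If the damage fits in a window of $w$ bits within a block of $n$ bits, one expects the first task to cost about $\log n$ redundant bits and the second about $w$. This paper examines how accurate that expectation is when $w$ may grow with $n$.

\subsection{Related work}
Levenshtein showed that redundancy $\log n+O(1)$ suffices for one deletion~\cite{L66} and for a burst of at most two adjacent deletions~\cite{L67}. A zero-error code for a burst of exactly $w$ deletions needs about $\log n+w$ redundant bits~\cite{L67,Sch17}. Lenz and Polyanskii~\cite{LP20} obtained redundancy $\log n+O_w(\log\log n)$ for bursts of at most $w$ deletions. They locate the burst with a Varshamov--Tenengolts (VT) checksum on the occurrences of a marker pattern.

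Deletions that share a window but need not be adjacent were considered by Schoeny \emph{et al.}~\cite{Sch17} for $w=3,4$. Kas Hanna and El Rouayheb~\cite{KE} treated all $w=o(k)$, where $k$ is the message length. Their systematic Guess \& Check (GC) codes have redundancy $(c+1)\max\{w,\log k\}+1$, and for $c\ge4$ the probability of failure vanishes for a uniform message. Bitar \emph{et al.}~\cite{BKPV} then gave efficient zero-error codes with redundancy $\log k+O(w\log^2(w\log k))$ for $w=O(k/\log^2k)$.

Later work has concentrated on fixed $w$. The term added to $\log n$ was reduced to $O_w(\log\log n)$ in~\cite{SLZG,YSG}, and the same order was reached in~\cite{LTLGF} for an arbitrary rewriting of the window. Most recently, Ye and Ge~\cite{YG} achieved $\log n+O_w(1)$ for every rewriting that changes the length, and in particular for localized deletions.

Two general results also apply to large windows. A greedy argument gives inefficient codes with redundancy $2\log n+2w+O(\log w)$~\cite{Tang}. The explicit codes of Cheng \emph{et al.}~\cite{CJLW} for block edits give $O(w+\log n\log\log\log n)$.

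\subsection{Contributions}
Our results are as follows.
\begin{enumerate*}[label=(\roman*)]
\item We construct explicit systematic zero-error codes with redundancy $\log k+2w+O(\log w)$, for all $k$ and $w$.
\item For bursts of at most $w$ deletions, we reach $\log k+w+O(\log w)$.
\item In the probabilistic setting of~\cite{KE}, we reach $\log k+w+O(\log(w/\epsilon))$ with failure probability $\epsilon$.
\item We prove a lower bound that matches (ii) and (iii) up to their last terms, and we show that no zero-error code for localized deletions attains it for large windows.
\item We show that the coefficient $2$ in (i) can be lowered to $\log 3$ by a non-explicit construction.
\end{enumerate*}

Several ingredients come from earlier work. The decoder follows the guess-and-check plan of~\cite{KE}. Locating an error by a VT sum over markers is due to~\cite{LP20} and was developed in~\cite{BKPV,LTLGF,YG}. Our markers are a form of locally consistent parsing~\cite{CV,KK}, built with Linial's color reduction~\cite{Linial}. Our last check is syndrome compression~\cite{SGB} after precoding~\cite{SPCH}, in the graph-coloring form of~\cite{LGF}, and it is summed over overlapping segments much as in~\cite{BKPV,YG}.

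The dependence on $w$ comes from two points. First, $\log n+O(\log w)$ bits recover the marker set of an arbitrary string \emph{exactly}. Second, once the markers are known, a single set of erasure parities leaves only $w^{O(1)}$ competitors in each segment, even if the segment is very long.

\subsection{Organization}
Section~\ref{sec:prelim} defines the error models. Section~\ref{sec:main} states the results and compares them with earlier ones, and Section~\ref{sec:ex} illustrates the ideas. The codes are described in Section~\ref{sec:codes} and analyzed in Section~\ref{sec:proof}. The lower bounds and the non-explicit construction are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}
Let $w\ge2$. We use three error models, each of which contains the one before it.
\begin{enumerate}
\item Bursts: $\delta\le w$ consecutive bits are deleted.
\item Localized deletions: $\delta\le w$ bits are deleted from an interval of $w$ positions, called the window.
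\item Contractions: the content of the window is replaced by an arbitrary string of $w-\delta$ bits, where $1\le\delta\le w$. Thus $\y\in\{0,1\}^{N-\delta}$ is a \emph{contraction} of $\x\in\{0,1\}^N$ at $p\in[1,N-w+1]$ if
\begin{equation}
\label{eq:contr}
y_i=x_i\ \text{ for } i<p,\qquad y_{i-\delta}=x_i\ \text{ for } i\ge p+w .
\end{equation}
\end{enumerate}
The decoder learns $\delta$ from the received length. Nothing needs correcting when $\delta=0$, so we assume $\delta\ge1$.

The redundancy of a code $C\subseteq\{0,1\}^n$ is $n-\log|C|$. A code is \emph{zero-error} if no two codewords have a common output. It is \emph{systematic} if the message is a substring of the codeword at a fixed position. As in~\cite{KE}, $\Pr(F)$ is the probability that a uniform message is not recovered, maximized over the allowed sets of deleted positions. These positions are chosen independently of the message.

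Logarithms are to base $2$, and implied constants are absolute unless a subscript says otherwise. Intervals consist of integers. Strings are extended by zeros in both directions, and they are added over $GF(2)$. Running times count operations on words of $O(\log(k+w))$ bits.

\begin{definition}
Let $\x\ne\x'$ have the same length, and let $a$ and $b$ be the first and last positions where they differ. The \emph{ends} of $[a,b]$ are its positions $i$ with $i<a+w$ or $i>b-w$. For $1\le\delta\le w$, we call $\x'$ a \emph{slide} of $\x$ with parameters $(a,b,\delta)$ if
\[
x'_i=x_{i+\delta}\quad\text{for } a+w\le i\le b-w .
\]
The slide is \emph{one-sided} if this equality holds for all $a\le i\le b-w$.
\end{definition}

\begin{claim}
\label{cl:slide}
Let $\y$ be a contraction of $\x$ at $p$ and of $\x'\ne\x$ at $p'\ge p$. Then $x'_i=x_{i+\delta}$ for $p+w\le i<p'$, and $\x'$ is a slide of $\x$. If two distinct strings have a common output under bursts, then one is a one-sided slide of the other.
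\end{claim}
\begin{IEEEproof}
For $p+w\le i<p'$, \eqref{eq:contr} gives $x'_i=y_i=x_{i+\delta}$. It also gives $a\ge p$ and $b<p'+w$, so this range contains $[a+w,b-w]$. For bursts that start at $p\le p'$, we have $x'_i=y_i=x_{i+\delta}$ on all of $[p,p')$, and this range contains $[a,b-w]$.
\end{IEEEproof}

Table~\ref{tab} collects the notation.
\begin{table}[h]
\centering
\caption{Notation.}
\label{tab}
\begin{tabular}{|c|l|}
\hline
$\bu$, $k$ & message and its length\\ \hline
$n$ & codeword length\\ \hline
$\x$, $N$ & body of the codeword (message and parities) and its length\\ \hline
$w$, $\delta$ & window size and number of lost bits\\ \hline
$D$, $P$ & $D=2^{11}w^5+5w$ and $P=23D$\\ \hline
$\ell$ & symbol length, the least integer with $2^\ell>2P$\\ \hline
$R$ & number of interleaved rows, $R=\lceil w/\ell\rceil+3$\\ \hline
\end{tabular}
\end{table}

\section{Main Results}
\label{sec:main}
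The first two theorems give explicit codes with deterministic encoders and decoders.

\begin{theorem}[Zero error]
\label{thm:zero}
For all $k\ge1$ and $w\ge2$, there is an explicit systematic code that corrects every contraction, and hence any $\delta\le w$ deletions localized in a window of size $w$. It satisfies:
\begin{enumerate}
\item Redundancy: $n-k\le\log k+2w+O(\log w)$.
\item Encoding and decoding time: $k\,w^{O(1)}$.
\item Probability of decoding failure: $\Pr(F)=0$.
\end{enumerate}
For bursts of at most $w$ deletions, the same holds with $n-k\le\log k+w+O(\log w)$.
\end{theorem}

\begin{theorem}[Small probability of failure]
\label{thm:eps}
There is an absolute constant $K$ such that the following holds. For $w\ge2$, $0<\epsilon\le1/2$ and $k\ge w+K\log(w/\epsilon)$, there is an explicit systematic code for $\delta\le w$ deletions localized in a window of size $w$ that satisfies:
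\begin{enumerate}
\item Redundancy: $n-k\le\log k+w+O(\log(w/\epsilon))$.
\item Encoding and decoding time: $k\,(w\log(2/\epsilon))^{O(1)}$.
\item Probability of decoding failure: $\Pr(F)\le\epsilon$, and the decoder never outputs a wrong message.
\end{enumerate}
\end{theorem}

The next two theorems concern the limits of arbitrary codes.

\begin{theorem}[Lower bounds]
\label{thm:lower}
Let $w=o(n)$, let $n$ be sufficiently large, and let $C\subseteq\{0,1\}^n$ have redundancy $\rho$.
\begin{enumerate}
\item If $\Pr(F)\le1/4$ for bursts of exactly $w$ deletions, then $\rho\ge\log n+w-3$.
\item If $C$ is zero-error for localized deletions, then $\rho\ge\frac43w-O\big(\sqrt w+w\sqrt{w/n}\big)$.
\item If $C$ is zero-error for contractions, then $\rho\ge2w-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence]
\label{thm:exist}
For all $n\ge w\ge2$, there is a zero-error code of length $n$ for localized deletions with redundancy at most $\log n+w\log3+O(\log w)$.
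\end{theorem}

Let $\rho^*(n,w)$ be the least redundancy of a zero-error code of length $n$ for localized deletions. Theorems~\ref{thm:lower} and~\ref{thm:exist} give the following.

\begin{corollary}
\label{cor}
For $w=o(n)$ and large $n$,
\[
w-3\le\rho^*(n,w)-\log n\le w\log3+O(\log w).
\]
If also $w/\log n\to\infty$, then $\frac43-o(1)\le\rho^*(n,w)/w\le\log3+o(1)$.
\end{corollary}

For $w=o(k)$, the theorems show that:
\begin{enumerate}
\item The burst code of Theorem~\ref{thm:zero} is optimal up to an additive $O(\log w)$, and the code of Theorem~\ref{thm:eps} is optimal up to an additive $O(\log(w/\epsilon))$ for $\epsilon\le1/4$.
\item The redundancy of the main code of Theorem~\ref{thm:zero} is $1+o(1)$ times the optimum when $w=o(\log k)$. As a code for contractions, it has this property also when $w/\log k\to\infty$.
\item The natural guess $\rho^*(n,w)=\log n+(1+o(1))w$ is false for large windows, although it becomes true if the deletions are consecutive or if a small failure probability is allowed.
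\end{enumerate}

\begin{remark}
We do not determine the coefficient of $w$ in $\rho^*(n,w)$. For large windows it lies between $4/3$ and $\log3\approx1.585$, and our explicit code has coefficient $2$.
\end{remark}

\emph{Comparison to recent work:}
\begin{enumerate}
\item The GC codes of~\cite{KE} use at least $5\max\{w,\log k\}$ redundant bits for their guarantee of vanishing failure probability. Theorem~\ref{thm:zero} uses at most $(3+o(1))\max\{w,\log k\}$ bits and never fails. Theorem~\ref{thm:eps} gives the optimal terms $\log k+w$ in their setting.
\item Theorem~\ref{thm:zero} replaces the term $O(w\log^2(w\log k))$ of~\cite{BKPV} by $2w+O(\log w)$, and it needs no upper bound on $w$. The range of asymptotic optimality grows from $w=o(\log k/(\log\log k)^2)$ to $w=o(\log k)$.
\item The bound $\log n+O_w(1)$ for fixed $w$ is due to Ye and Ge~\cite{YG}, whose results are stated for constant $w$ and large $n$. Our bounds hold uniformly in $w$ and show that this additive term is linear in $w$. For bursts they identify it as $w+O(\log w)$.
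\item Our improvements are asymptotic. The constant in $O(\log w)$ and the exponent of $w$ in the running time are large, and we have not optimized them.
\end{enumerate}

\section{Examples}
\label{sec:ex}
Markers are positions selected by looking at the nearby bits, so they move together with the text around them. The first example shows how their sum tells two guesses apart.

\begin{example}[Marker sums]
Let $w=5$ and $\delta=2$, and suppose that the received string has markers at $20,50,90,140$. Restoring two bits near position $35$ or near position $115$ shifts the later markers by $2$. If no marker is created or destroyed, the two guesses have markers
\[
\{20,52,92,142\}\quad\text{and}\quad\{20,50,90,142\}.
\]
The sums differ by $4$, which is $\delta$ times the number of markers between the guesses. If each guess also creates a marker, at $35$ and at $115$ respectively, the sums differ by $80-4$. The distance between the guesses dominates because markers are more than $2w$ apart.
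\end{example}

\begin{example}[Periodic stretches]
The strings $11\,0^L\,1$ and $1\,0^L\,11$ both yield $1\,0^L\,1$ after one deletion. They differ at positions $2$ and $L+2$, and the interior of the run has no markers. So competing guesses can be far apart with no marker between them. Our parities and hashes will measure distance in a way that skips such stretches.
\end{example}

\begin{example}[Confusion beyond one window]
Let $w=6$. Four deletions among the first six bits of $01101001$ can leave $1101$. So can four deletions among the last six bits of $11001010$. These strings differ in both their first and eighth bits. The proof of Theorem~\ref{thm:lower} shows that almost any two strings of length slightly below $4w/3$ can be confused in this way.
\end{example}

\section{Encoding and Decoding for Localized Deletions}
\label{sec:codes}
We first define markers and three checks for an arbitrary string $\x\in\{0,1\}^N$ with $N\ge w$. We then describe the codes. The claims stated here are proved in Section~\ref{sec:proof}. All finite fields have characteristic $2$ and carry a fixed ordering.

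\subsection{Markers}
A position $i\in\mathbb Z$ is \emph{irregular} if $\x_{[i-4w,i]}$ has no period of size at most $2w$. All irregular positions lie in $[1,N+4w]$. Two distinct irregular positions are \emph{neighbors} if their distance is at most $2w$. Put
\[
\lambda_i(z)=\sum_{j=0}^{4w}x_{i-j}z^j .
\]
Neighbors $i<j$ have $\lambda_i\ne\lambda_j$, since otherwise $\x_{[i-4w,i]}$ would have period $j-i$.

Take a field of size in $(16w^2,32w^2]$. An irregular position $i$ has at most $4w$ neighbors $j$, and each $\lambda_i-\lambda_j$ has at most $4w$ roots. Let $\xi$ be the first field element that is a root of none of these differences. The \emph{color} of $i$ is the pair $(\xi,\lambda_i(\xi))$. There are at most $2^{10}w^4$ colors, ordered lexicographically, and neighbors have different colors.

\begin{definition}
A \emph{marker} is an irregular position whose color is smaller than the colors of all its neighbors. We write $M(\x)=\{m_1<\dots<m_\nu\}$ for the set of markers. A position of $[1,N]$ is \emph{active} if it is within distance $D$ of a marker or exceeds $N-2D$. The number of active positions up to $i$ is denoted by $\rk(i)$.
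\end{definition}

\begin{claim}
\label{cl:markers}
Markers have the following properties.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item Whether $i$ is a marker is determined by $\x_{[i-8w,i+4w]}$, through a rule that does not depend on $i$.
\item Distinct markers are more than $2w$ apart.
\item An interval with at most $8$ markers has at most $P$ active positions.
\item If $\x\ne\x'$ have the same markers, with first and last differences $a$ and $b$, then the ends of $[a,b]$ are active.
\item If $\x$ and $\x'$ have the same markers, $1\le\delta\le w$, and $x'_i=x_{i+\delta}$ for $i_1+w\le i\le i_2-w$, then $[i_1,i_2]$ contains at most $8$ markers.
\end{enumerate}
\end{claim}

\subsection{The three checks}
\subsubsection{Marker check}
Let $h(\x)$ consist of the residues
\begin{equation}
\label{eq:h}
\nu\bmod15,\qquad\sum_jm_j\bmod8N,\qquad\sum_{j\equiv c\ (\mathrm{mod}\ 300)}m_j\bmod600w\quad(0\le c<300).
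\end{equation}

\begin{claim}
\label{cl:h}
If $\x'$ is a slide of $\x$ and $h(\x')=h(\x)$, then $M(\x')=M(\x)$.
\end{claim}

\subsubsection{Parities}
Cut a string $\bv\in\{0,1\}^N$ into $\ell$-bit symbols $V_1,V_2,\ldots\in GF(2^\ell)$, padding the last one with zeros. The symbol $V_j$ belongs to \emph{row} $j\bmod R$. An interval of $w$ positions meets at most one symbol of each row. Let $\gamma$ be a primitive element of $GF(2^\ell)$. For a marker set $M$, define two linear maps, with one coordinate for each row $r$:
\[
\bA(\bv)_r=\sum_{j\equiv r\ (\mathrm{mod}\ R)}V_j,\qquad
\bB_M(\bv)_r=\sum_{j\equiv r\ (\mathrm{mod}\ R)}\gamma^{\rk(j\ell)}V_j .
\]
The map $\bB_M$ depends on $M$ only through the set of active positions.

\subsubsection{Tags}
Let $M=M(\x)$. Put $m_0=-\infty$ and $m_j=+\infty$ for $j>\nu$. For $0\le t\le\nu$, define the \emph{segment}
\[
J_t=\{i\in[1,N]:m_t<i<m_{t+9}\}.
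\]
Each segment has at most $8$ markers, and every subinterval of $[1,N]$ with at most $8$ markers lies in a segment.

Let $\Gamma_t(\x)$ be the set of differences $\bv=\x'-\x$, where $\x'$ is a slide of $\x$ with parameters $(a,b,\delta)$ such that
\begin{equation}
\label{eq:Gamma}
[a,b]\subseteq J_t,\qquad\text{the ends of $[a,b]$ are active},\qquad\bA(\bv)=0,\quad\bB_M(\bv)=0 .
\end{equation}
Activity refers to $M$, and no condition is placed on the markers of $\x'$. For the burst code, we allow only one-sided slides and drop the condition on $\bB_M$.

\begin{claim}
\label{cl:Gamma}
Each triple $(a,b,\delta)$ contributes at most one vector to $\Gamma_t(\x)$, and $|\Gamma_t(\x)|\le wP^2$. The set $\Gamma_t(\x)$ depends only on $M$ and on the bits of $\x$ in $J_t$.
\end{claim}

For an interval $J$, let
\[
\psi_J(\bv;z)=\sum_{i\in J\text{ active}}v_i\,z^{\rk(i)\bmod P}.
\]
This polynomial has degree less than $P$ and is linear in $\bv$. By (M3), the active positions of an interval with at most $8$ markers receive distinct exponents. Hence:
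\begin{equation}
\label{eq:nonzero}
\parbox{0.82\linewidth}{If $\bv$ is supported on a subinterval of $J$ with at most $8$ markers, and $v_i=1$ at some active $i$, then $\psi_J(\bv;z)\ne0$.}
\end{equation}
This applies to $J=J_t$ and every $\bv\in\Gamma_t(\x)$. In the smallest field with more than $wP^3$ elements, we may therefore take the first element $\beta_t$ that is not a root of $\psi_{J_t}(\bv;z)$ for any $\bv\in\Gamma_t(\x)$. The \emph{tag} of $J_t$ is the pair $(\beta_t,\psi_{J_t}(\x;\beta_t))$. The check $g(\x)$ consists of ten sums of tags, one for each residue class of $t$ modulo $10$.

\begin{claim}
\label{cl:sep}
Two distinct strings with a common contraction cannot agree in all of $h$, $\bA$, $\bB_M$ and $g$, where each string uses its own marker set. Two distinct strings with a common output under bursts cannot agree in all of $h$, $\bA$ and the burst version of $g$.
\end{claim}

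\subsection{Encoding}
Put $\tau=2$ for the main code of Theorem~\ref{thm:zero}, and $\tau=1$ for the other two codes. We use the inequalities
\[
w+3\ell\le R\ell\le w+4\ell,\qquad 2R\ell+4w\le D,\qquad P+\ell<2^\ell-1,
\]
which follow from Table~\ref{tab}. The codes of Theorem~\ref{thm:zero} are encoded in three steps.

\emph{Step 1: parities.} Pad the message with fewer than $\ell$ zeros to a length $k_0$ divisible by $\ell$. Append a \emph{tail} of $\tau R$ symbols, so that $N=k_0+\tau R\ell$.

The active positions do not depend on the tail. Indeed, by (M1) the tail influences only markers beyond $k_0-4w$. These markers activate only positions beyond $k_0-4w-D\ge N-2D$, which are active in any case. So the map $\bB_M$ is known before the tail is chosen.

Each row has $\tau$ symbols in the tail. For $\tau=2$, their coefficients in $\bB_M$ have ratio $\gamma^{R\ell}\ne1$. We can thus choose the tail so that the resulting string $\x^0$ satisfies $\bA(\x^0)=0$, and also $\bB_M(\x^0)=0$ if $\tau=2$.

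\emph{Step 2: flag.} Let $\eta_0$ be the first element of $GF(2^\ell)$ that differs from each of the last $R-3$ symbols of $\x^0$. Add it to these symbols, which makes them nonzero. Add elements $\eta_1,\eta_2,\eta_3$ to the three preceding symbols so that they read $0^{2\ell}1^\ell$. The result is the \emph{body}
\[
\x=\x^0+\be(\eta),
\]
where the vector $\be(\eta)$ is determined by $\eta=(\eta_0,\ldots,\eta_3)$. In particular, $\eta$ determines $\bA(\x)$. The $2\ell$ zeros just created start at $i_0=N-R\ell+1$ and form the \emph{flag}.

\emph{Step 3: trailer.} The codeword is $\x$ followed by the \emph{trailer} $(h(\x),g(\x),\eta)$.

For Theorem~\ref{thm:eps}, let $s=\lceil\log(P^2/\epsilon)\rceil$, and choose $K$ so that $s\le K\log(w/\epsilon)$. Write the message as $(\alpha,\bu')$, where $\alpha\in GF(2^s)$ consists of its first $s$ bits. Build the body $\x$ from $\bu'$ by Steps 1 and 2. Since $k-s\ge w$, we have $i_0>w$. Put
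\[
\kappa_0=\sum_{i>i_0-w}x_i\,\alpha^{N-i},\qquad\kappa_1=\psi_{[1,N]}(\x;\alpha).
\]
The codeword consists of the \emph{header} $(\eta,\kappa_0,\alpha)$, the body $\x$, and the trailer $(h(\x),\eta,\alpha,\kappa_1)$. The message appears in it as a substring.

\subsection{Decoding}
Number the transmitted and received bits so that the body starts at position $1$. A header then occupies positions at most $0$. Let $p$ be the first position of the window, and let $\y$ consist of the received bits in $[1,N-\delta]$. The flag is \emph{visible} if $\y$ is zero on $[i_0,i_0+2\ell)$.

\begin{claim}
\label{cl:flag}
The string $\y$ is a contraction of $\x$ at $\min\{\max\{p,1\},N-w+1\}$. If the flag is not visible, then the window ends before the trailer. If it is visible, then $p>i_0-w$, and in the case of a burst the first deleted position exceeds $i_0$.
\end{claim}

Suppose that $\bA(\x)$ is known. For each $j\in[1,N-w+1]$, at most one string has these parities and has $\y$ as a contraction at $j$, because each row contains at most one unknown symbol. If this string exists, we call it the \emph{guess} $\x^{(j)}$.

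\begin{claim}
\label{cl:list}
At most $P+1$ distinct guesses $\hat\x$ satisfy $h(\hat\x)=h(\x)$. They all have marker set $M(\x)$, and they can be listed in time $N\,w^{O(1)}$.
\end{claim}

\subsubsection{The codes of Theorem~\ref{thm:zero}}
If the flag is visible, output the first $k$ received bits. Otherwise, read the trailer from the end of the received string and form the list of Claim~\ref{cl:list}. Keep a listed string $\hat\x$ if $g(\hat\x)=g(\x)$ and
\begin{itemize}
\item for the main code, $\bB_{M(\hat\x)}(\hat\x-\be(\eta))=0$;
\item for the burst code, $\y$ arises from $\hat\x$ by a burst.
\end{itemize}
Output the first $k$ bits of the string that remains.

\subsubsection{The code of Theorem~\ref{thm:eps}}
If the flag is visible, read the header, list the guesses $\x^{(j)}$ with $j>i_0-w$, and keep those that reproduce $\kappa_0$. Otherwise, read the trailer, form the list of Claim~\ref{cl:list}, and keep the strings that reproduce $\kappa_1$. If exactly one string remains, output $\alpha$ followed by the first $k-s$ bits of that string. Otherwise, declare a failure.

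\subsection{Discussion}
Pattern-based markers, as in~\cite{LP20,BKPV}, require the codeword to contain the pattern often. At constant cost this can be enforced only on a scale of order $\log n$ or more, which leads to terms in $\log\log n$. The markers above impose no condition on $\x$. They are absent only in long periodic stretches, and the function $\rk$ skips those stretches.

For the same reason, $(h,\bA,\bB_M,g)$ is a sketch of $\log N+2w+O(\log w)$ bits from which \emph{any} file of length $N$ can be recovered after a contraction. In the codes, the flag takes the place of the buffer $0^w1$ of~\cite{KE}. It lets the parity bits separate the message from the trailer, which saves about $w$ bits.

\section{Proof of Theorem~\ref{thm:zero} and Theorem~\ref{thm:eps}}
\label{sec:proof}
We deduce the theorems from the claims, and then prove the claims.

\subsection{Redundancy}
By~\eqref{eq:h}, the check $h$ occupies $\log N+O(\log w)$ bits. Each of $g$ and $\eta$ occupies $O(\log w)$ bits. The padding and the tail occupy at most $\ell+\tau(w+4\ell)=\tau w+O(\log w)$ bits. Since $N\le k+O(w)$, we have $\log N\le\log k+O(\log w)$. This gives both bounds of Theorem~\ref{thm:zero}. The code of Theorem~\ref{thm:eps} has $\tau=1$ and uses $O(s)=O(\log(w/\epsilon))$ further bits.

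\subsection{Complexity}
Fields of size $w^{O(1)}$, and the element $\gamma$, are found by exhaustive search. The field $GF(2^s)$ is constructed deterministically in time $s^{O(1)}$~\cite{Shoup}. Markers, parities and the tail are computed in time $N\,w^{O(1)}$.

To compute $\Gamma_t(\x)$, go through the at most $wP^2$ triples $(a,b,\delta)$ in which $a,b\in J_t$ are active. For each triple, $\bv$ is prescribed outside the ends, and~\eqref{eq:Gamma} is a linear system for at most $2w$ remaining bits. So the tag of $J_t$ costs $(|J_t|+1)w^{O(1)}$ operations. Each position lies in at most nine segments, and hence $g$ costs $N\,w^{O(1)}$ operations. By Claim~\ref{cl:list}, the decoder evaluates these checks on only $w^{O(1)}$ strings. The stated running times follow.

\subsection{Probability of Decoding Failure}
Consider first Theorem~\ref{thm:zero}. Suppose that the flag is visible. For the main code, Claim~\ref{cl:flag} gives $p>i_0-w>k$. For the burst code, it shows that the first deleted position exceeds $i_0>k$. In both cases the first $k$ received bits are the message.

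If the flag is not visible, then the trailer is intact. The true body is on the list and passes the tests. Any other string that passes has the same markers and the same checks as $\x$, which contradicts Claim~\ref{cl:sep}. So $\Pr(F)=0$.

Now consider Theorem~\ref{thm:eps}. Fix the deleted positions and $\bu'$, so that only $\alpha$ is random. The received bit at position $i$ comes from a transmitted position in $[i,i+\delta]$. Thus $\y$ consists of bits of $\x$ and does not depend on $\alpha$. Neither does the visibility of the flag.

If the flag is visible, then $p>i_0-w\ge1$, so the header is intact. If it is not visible, then the trailer is intact. In each case the list contains $\x$, by Claim~\ref{cl:flag}, and it does not depend on $\alpha$. We claim that the list has at most $P$ wrong strings, each of which survives only if $\alpha$ is a root of a fixed nonzero polynomial of degree less than $P$.
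\begin{itemize}
\item In the visible case, there are at most $R\ell\le P$ guesses. They agree on $[1,i_0-w]$, so a wrong guess differs from $\x$ in a position used by $\kappa_0$. That polynomial has degree less than $R\ell+w\le P$.
\item In the other case, there are at most $P$ wrong strings $\hat\x$, and each has the same markers as $\x$. By Claim~\ref{cl:slide}, (M4) and (M5), the vector $\hat\x-\x$ satisfies the hypothesis of~\eqref{eq:nonzero} with $J=[1,N]$.
\end{itemize}
A union bound gives $\Pr(F)\le P^2/2^s\le\epsilon$. The true body always survives, so the decoder never outputs a wrong message.

\subsection{Proof of Claim~\ref{cl:markers}}
Irregularity of $i$ and the polynomial $\lambda_i$ depend on $\x_{[i-4w,i]}$. The color of $i$ therefore depends on $\x_{[i-6w,i+2w]}$, and comparing it with the colors of the neighbors gives (M1). Two markers cannot be neighbors, which is (M2). We will use (M2) in the following form, for integers $c\ge1$:
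\begin{equation}
\label{eq:count}
\text{a set of markers of diameter at most $2cw$ has at most $c$ elements.}
\end{equation}

For (M3), note that a nearest marker to a position of the interval can be chosen among the at most $8$ markers inside and the closest one on each side. So the interval has at most $10(2D+1)+2D\le P$ active positions.

For (M4), start at any irregular position and move to a neighbor of smaller color for as long as possible. This walk reaches a marker in fewer than $2^{10}w^4$ steps. So every irregular position is within distance $2^{11}w^5$ of a marker.

Next, $a$ is irregular in $\x$ or in $\x'$. Otherwise $\x_{[a-4w,a]}$ and $\x'_{[a-4w,a]}$ would have periods $\pi,\pi'\le2w$, respectively. Since the strings agree before $a$, we would get
\[
x_a=x_{a-\pi}=x_{a-\pi-\pi'}=x_{a-\pi'}=x'_a ,
\]
a contradiction. The mirror argument on $[b,b+4w]$ shows that $b+4w$ is irregular in one of the strings. Every position in the ends is thus within distance $2^{11}w^5+5w=D$ of a common marker.

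For (M5), suppose that $i\in[i_1+9w,i_2-5w]$ is a marker of $\x'$. By (M1), $i+\delta$ is a marker of $\x$. The marker sets are equal, so this contradicts (M2). By~\eqref{eq:count}, the intervals $[i_1,i_1+9w)$ and $(i_2-5w,i_2]$ contain at most $5$ and $3$ markers, respectively.

\subsection{Proof of Claim~\ref{cl:h}}
Let the slide have parameters $(a,b,\delta)$. Write $M=M(\x)$ and $M'=M(\x')=\{m'_1<\dots<m'_{\nu'}\}$. By (M1), the two sets coincide outside $I=[a-4w,b+8w]$.

\emph{The numbers of markers agree.} If $b-a<14w$, then each set has at most $13$ elements in $I$, by~\eqref{eq:count}. Otherwise, let $Z=M'\cap[a+9w,b-5w]$. For $i\in[a+9w,b-5w]$, (M1) shows that $i\in M'$ exactly when $i+\delta\in M$. Listing markers from left to right, we can therefore write
\begin{equation}
\label{eq:split}
M'\cap I=L'\cup Z\cup U',\qquad M\cap I=L\cup(Z+\delta)\cup U,
\end{equation}
with $L,L'\subseteq[a-4w,a+10w]$ and $U,U'\subseteq[b-5w,b+8w]$. Each of these four sets has at most $7$ elements. In both cases $|\nu-\nu'|\le14$, so the first residue in~\eqref{eq:h} gives $\nu=\nu'$.

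Put $e_j=m_j-m'_j$. Then $e_j=0$ unless $m_j$ and $m'_j$ both lie in $I$. The last residues in~\eqref{eq:h} say that
\begin{equation}
\label{eq:classes}
\sum_{j\equiv c\ (\mathrm{mod}\ 300)}e_j\equiv0\pmod{600w}\qquad\text{for every }c .
\end{equation}

\emph{Case 1: $b-a\le560w$.} The interval $I$ has diameter at most $572w$. So the nonzero $e_j$ lie among at most $286$ consecutive indices, and $|e_j|\le572w$. Each class in~\eqref{eq:classes} contains at most one of them. Hence all $e_j$ vanish.

\emph{Case 2: $b-a>560w$.} Since $\nu=\nu'$, we may put $\mu=|L|-|L'|=|U'|-|U|$, and $|\mu|\le7$. The at most $28$ markers in $L,L',U,U'$ are each within $10w$ of the corresponding endpoint $a$ or $b$. Thus~\eqref{eq:split} gives
\begin{equation}
\label{eq:sum}
\sum_je_j=-\mu(b-a)+\delta|Z|+E,\qquad|E|\le280w<\frac{b-a}2 .
\end{equation}
By (M2), $|Z|\le1+(b-a-14w)/(2w)$, so $\delta|Z|\le(b-a)/2$. The sum in~\eqref{eq:sum} is therefore smaller than $8(b-a)<8N$ in absolute value. By the second residue in~\eqref{eq:h}, it is zero. As $|\delta|Z|+E|<b-a$, this forces $\mu=0$, and then $\delta|Z|\le280w$.

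Since $\mu=0$, the markers in $I$ are matched part by part in~\eqref{eq:split}. There are $|Z|$ consecutive \emph{middle} indices with $e_j=\delta$. They are flanked by at most $14$ \emph{outer} indices with $|e_j|\le14w$.

If $|Z|\ge15$, then some class modulo $300$ contains a middle index and no outer index. The sum over this class is positive and at most $\delta|Z|\le280w$, contrary to~\eqref{eq:classes}. So $|Z|\le14$. The nonzero $e_j$ now lie among at most $28$ consecutive indices, and~\eqref{eq:classes} again shows that they all vanish.

\subsection{Proof of Claims~\ref{cl:Gamma} and~\ref{cl:sep}}
Fix $(a,b,\delta)$, and suppose that two vectors satisfy~\eqref{eq:Gamma} for this triple. Their difference is supported on the ends of $[a,b]$ and lies in the kernels of $\bA$ and $\bB_M$. In each row it has at most two nonzero symbols. A single nonzero symbol is excluded by $\bA$.

Suppose that a row has two nonzero symbols, with indices $j<j'$. Symbol $j'$ contains an active position, and $(j\ell,j'\ell]\subseteq[a,b+\ell]$. By (M3),
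\[
0<\rk(j'\ell)-\rk(j\ell)\le P+\ell<2^\ell-1 .
\]
So the two coefficients in $\bB_M$ are different, and the two parities force both symbols to vanish. This proves uniqueness. For one-sided slides the difference is supported on $(b-w,b]$, and $\bA$ alone suffices.

Both $a$ and $b$ are active positions of $J_t$, so at most $wP^2$ triples occur. Finally, the slide condition says that $\bv$ is supported on $[a,b]$, that $v_a=v_b=1$, and that $v_i=x_i+x_{i+\delta}$ on the prescribed range. It involves only $\x_{[a,b]}$. This proves Claim~\ref{cl:Gamma}.

For Claim~\ref{cl:sep}, suppose that $\x\ne\x'$ have a common output and the same checks. By Claim~\ref{cl:slide}, we may assume that $\x'$ is a slide of $\x$, one-sided in the burst case. By Claim~\ref{cl:h}, the strings have the same markers, and therefore the same segments and active positions. By (M5), $[a,b]$ lies in some $J_t$. By (M4) and the equality of the parities, $\x'-\x\in\Gamma_t(\x)$.

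Let $t'\ne t$ with $t'\equiv t\pmod{10}$. By (M2), the segment $J_{t'}$ is at distance more than $2w$ from $J_t$. The two strings thus agree on all positions within distance $w$ of $J_{t'}$, and they give $J_{t'}$ the same tag. Since $g(\x)=g(\x')$, they also give $J_t$ the same tag. This means that $\psi_{J_t}(\x'-\x;\beta_t)=0$, contrary to the choice of $\beta_t$.

\subsection{Proof of Claim~\ref{cl:flag}}
The first statement follows from~\eqref{eq:contr} applied to the whole codeword. If $p\ge i_0+2\ell$, then the flag is received unchanged. So if it is not visible, the window ends by position $i_0+2\ell+w-2\le N$.

Suppose that $p+w\le i_0$, or that the error is a burst starting at or before $i_0$. Then the bits of $\y$ in $[i_0,i_0+2\ell)$ are the bits of $\x$ in $[i_0+\delta,i_0+\delta+2\ell)$. If $\delta\le2\ell$, this interval contains the one at position $i_0+2\ell$. If $\delta>2\ell$, it lies in $[i_0+2\ell,N]$ and contains a whole symbol, which is nonzero by Step 2. In either case the flag is not visible.

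\subsection{Proof of Claim~\ref{cl:list}}
Any two distinct guesses have the common contraction $\y$. By Claims~\ref{cl:slide} and~\ref{cl:h}, all guesses that pass the check $h$ have marker set $M(\x)$.

If $j\le N-w$ and $x^{(j)}_j=y_j$, then $\y$ is also a contraction of $\x^{(j)}$ at $j+1$, so $\x^{(j)}=\x^{(j+1)}$. We may therefore keep only the indices $j$ with $x^{(j)}_j\ne y_j$ or $j=N-w+1$. Let $j_1<\dots<j_q$ be those that pass the check $h$.

For $i<q$, the first difference between $\x^{(j_i)}$ and $\x^{(j_q)}$ is at $j_i$. So $j_i$ is active, by (M4). If $q\ge2$, apply Claim~\ref{cl:slide} and (M5) to $\x^{(j_1)}$ and $\x^{(j_q)}$. They show that $[j_1,j_q+w-1]$ has at most $8$ markers. Now (M3) gives $q-1\le P$.

For the running time, tabulate the row sums of all prefixes of $\y$, and of all suffixes of $\y$ shifted by $\delta$. The window of each guess is then found in time $w^{O(1)}$. By (M1), the markers of $\x^{(j)}$ before $j-4w$ are those of $\y$, and its markers from $j+9w$ on are those of $\y$ shifted by $\delta$. Tabulate also the prefix and suffix sums of the markers of $\y$ in each class of indices modulo $300$. Then $h(\x^{(j)})$ is evaluated in time $w^{O(1)}$. Only the $q$ surviving strings are written out in full.

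\section{Conclusion}
We have shown that localized deletions can be corrected with zero error and redundancy $\log n+O(w)$ at every window size, using explicit systematic codes. For bursts, and for localized deletions with a small failure probability, the optimal redundancy is $\log n+w$ up to terms logarithmic in $w$ and $1/\epsilon$. Zero-error correction of localized deletions needs a constant factor more when the window is large. The exact factor, which lies between $4/3$ and $\log3$, remains open. So does the question of whether the coefficient of $w$ exceeds $1$ when $w=O(\log n)$. It would also be useful to make Theorem~\ref{thm:exist} explicit and to extend the bounds to several windows.

\appendix[Proof of Theorem~\ref{thm:lower} and Theorem~\ref{thm:exist}]

\subsection{Proof of Theorem~\ref{thm:lower}}
\emph{Part 1.} We adapt the packing argument of~\cite{L67,Sch17} to allow failures. We may assume that $\rho<\log n+w$. For a uniform $\x\in\{0,1\}^n$, the bits $x_p+x_{p+w}$ with $1\le p\le n-w$ are independent and uniform. By Hoeffding's inequality, fewer than $0.45(n-w)$ of them are ones with probability at most $e^{-(n-w)/200}$. Such strings form a fraction at most $2^\rho e^{-(n-w)/200}=o(1)$ of $C$.

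Consider the pairs $(\x,p)$ with $\x\in C$, $p\le n-w$ and $x_p\ne x_{p+w}$, and delete $\x_{[p,p+w)}$ in each. There are at least $(0.45-o(1))(n-w)|C|$ such pairs. At most $(n-w)|C|/4$ of them are decoded incorrectly.

The other pairs have distinct outputs. For different codewords, this holds because both are decoded correctly. For the same codeword and $p<p'$, the outputs differ at position $p$. Therefore
\[
2^{n-w}\ge(0.2-o(1))(n-w)|C|\ge n|C|/8 .
\]

\emph{Part 2.} Put
\[
t=\min\{w,\lfloor n/(2w)\rfloor\},\qquad m=\lfloor w/3-w/\sqrt t\rfloor .
\]
We show that $\rho\ge w+m-\log(w+1)$, which implies the stated bound. Two codewords cannot agree outside a window, so $\rho\ge w$. We may thus assume that $m\ge1$.

Call a $w$-bit string \emph{universal} if it contains every $m$-bit string as a subsequence. This holds if the string begins with $m$ consecutive pieces that each contain both symbols, as in H\'ebrard's arch factorization~\cite{Hebrard}. In a random string, a shortest such piece consists of one bit followed by a geometric waiting time for the opposite bit. So a uniform string fails to be universal with probability at most
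\[
\Pr\big[\mathrm{Bin}(w-m,\tfrac12)<m\big]\le\exp\Big(-\frac{(w-3m)^2}{2(w-m)}\Big)\le e^{-9w/(2t)} .
\]

Call a string of length $w+m$ \emph{good} if its first $w$ bits and its last $w$ bits are both universal. Any two good strings $\z$ and $\z'$ have a common output. Indeed, let $\mathbf f$ be the first $m$ bits of $\z'$, and let $\mathbf f'$ be the last $m$ bits of $\z$. Deletions can reduce the first $w$ bits of $\z$ to $\mathbf f$. They can also reduce the last $w$ bits of $\z'$ to $\mathbf f'$. Both results equal $\mathbf f\,\mathbf f'$.

Fix $t$ disjoint intervals of length $w+m$ in $[1,n]$. Two codewords that are good on one of these intervals cannot agree outside it. So each interval is good in at most $2^{n-w-m}$ codewords. The number of strings with no good interval is at most
\[
2^n\big(2e^{-9w/(2t)}\big)^t\le2^{n+w}e^{-9w/2}\le2^{n-w-m}.
\]
Hence $|C|\le(t+1)2^{n-w-m}$, as required.

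\emph{Part 3.} This is the usual Reiger-type argument; see~\cite{YG} for substring edits. Let $\z$ and $\z'$ be any strings of length $2w-1$. Let $\mathbf f$ be the first $w-1$ bits of $\z'$, and let $\mathbf f'$ be the last $w-1$ bits of $\z$. Both strings contract to $\mathbf f\,\mathbf f'$. So no two codewords agree outside a fixed interval of length $2w-1$.

\subsection{Proof of Theorem~\ref{thm:exist}}
We take $N=n$ and replace the parities $(\bA,\bB_M)$ by a shorter hash.

\emph{Aligning the windows.} Let $\x\ne\x'$ produce the same string $\y$ by $\delta$ deletions in windows that start at $p\le p'$. Let $a$ and $b$ be their first and last differences, so that $p\le a$ and $b\le p'+w-1$.

Suppose that $p<p'$ and $p<a$. Then $x_p=x'_p=y_p$. The string $\y_{[p,p+w-\delta]}$ is a subsequence of $\x_{[p,p+w]}$, and this remains true after their common first bit is removed. So we may increase $p$ by one. Symmetrically, if $p<p'$ and $p'+w-1>b$, we may decrease $p'$ by one.

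When neither move applies, either $p=p'$ and hence $b-a<w$, or
\begin{equation}
\label{eq:aligned}
\parbox{0.82\linewidth}{$\delta$ deletions in the window $[a,a+w)$ of $\x$ and $\delta$ deletions in the window $(b-w,b]$ of $\x'$ produce the same string.}
\end{equation}
Call a slide of $\x$ with parameters $(a,b,\delta)$ \emph{admissible} if $b-a<w$ or~\eqref{eq:aligned} holds. By Claim~\ref{cl:slide} and the argument above, one string of every confusable pair is an admissible slide of the other.

\emph{Counting admissible slides.} Fix $\x$ and $(a,b,\delta)$. If $b-a<w$, there are at most $2^w$ admissible slides. Otherwise, there are at most $2^{w-\delta}$ choices for the common output. The window of $\x'$ must then be a supersequence of a given string of length $w-\delta$. Greedy matching shows that there are $\sum_{i\ge w-\delta}\binom wi$ such supersequences of length $w$. The number of admissible slides is thus at most
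\[
2^{w-\delta}\sum_{i\ge w-\delta}\binom wi\le\sum_{i=0}^w2^i\binom wi=3^w .
\]

\emph{The hash.} Take a prime $\pi$ with $2\cdot3^w<\pi\le4\cdot3^w$ and a function $\phi:\{0,1\}^w\to\mathbb Z_\pi$. Cut $\x$ into blocks of $w$ bits, padding the last one with zeros. Let $\Phi(\x)$ be the sum of $\phi$ over the blocks.

The admissible slides with given parameters agree outside the at most four blocks that meet the ends of $[a,b]$. Their contents on these blocks form a family $\mathcal F$ of at most $3^w$ tuples. This family is determined by $\delta$, by the offsets of $a$ and $b$ in their blocks, by $\min\{b-a,10w\}$, and by the bits of $\x$ within distance $5w$ of $a$ or $b$. So only $2^{O(w)}$ families occur over all $\x$ and all parameters.

Choose $\phi$ uniformly at random, and let $q$ be a positive integer. We use the peeling argument for tabulation hashing~\cite{PT}. Fix a family $\mathcal F$ and a value $\sigma\in\mathbb Z_\pi$. Suppose that more than $(4q)^4$ tuples of $\mathcal F$ have $\phi$-sum $\sigma$. Then we can select $q$ of them in turn so that each contains a block value absent from the earlier ones. This is because the earlier tuples use fewer than $4q$ block values, from which at most $(4q)^4$ tuples can be formed.

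For a fixed sequence of this kind, the $q$ sums are independent and uniform, since each new value occurs with a multiplicity between $1$ and $4<\pi$. There are at most $3^{wq}$ sequences. So the supposed event has probability at most $(3^w/\pi)^q\le2^{-q}$.

There are $2^{O(w)}$ pairs $(\mathcal F,\sigma)$. For a suitable $q=O(w)$, some $\phi$ therefore avoids all these events. With this $\phi$, for every $\x$ and every $(a,b,\delta)$, at most $(4q)^4$ admissible slides $\x'$ satisfy $\Phi(\x')=\Phi(\x)$.

\emph{The code.} In the definition of $\Gamma_t(\x)$, allow only admissible slides, and replace the two parity conditions by $\Phi(\x')=\Phi(\x)$. Then
\[
|\Gamma_t(\x)|\le wP^2(4q)^4=w^{O(1)}.
\]
This set depends only on $M(\x)$ and on the bits of $\x$ within distance $w$ of $J_t$. Define the tags and $g$ as before, in the smallest field with more than $wP^3(4q)^4$ elements.

The proof of Claim~\ref{cl:sep} now shows that two confusable strings cannot agree in all of $h$, $\Phi$ and $g$. These checks together take at most $n\,3^ww^{O(1)}$ values. The largest set of strings with a common value is the required code.

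\end{document}
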